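\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{assum}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Large deviations from the volume of an ellipsoid]{Large deviations for
the largest eigenvalue of Rademacher matrices from the volume of an ellipsoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guionnet and Husson proved that the largest eigenvalue of a Wigner or Wishart
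matrix with sharp sub-Gaussian entries, for instance random signs, has the same
large deviations as in the Gaussian case. We give a short proof of this
theorem. It consists in computing in two ways the mean proportion of unit
vectors at which the quadratic form of the matrix exceeds a given level. For a
fixed vector this is a question about a sum of independent variables, and for a
fixed matrix it reduces to the volume of an ellipsoid. The proof needs no
spherical integral and no analysis of a tilted matrix model, and it treats
real and complex, Wigner and Wishart matrices together.
\end{abstract}

\maketitle

\section{Introduction}

For the Gaussian ensembles, the probability that the largest eigenvalue leaves
the edge of the spectrum can be read from the joint density of the eigenvalues
\cite{BDG}. When the entries have heavier tails, deviations are produced by a
few large entries \cite{BC,Aug}. Neither approach applies to a matrix of random
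signs. This case was settled by Guionnet and Husson \cite{GH}, who showed that
the Gaussian rate function holds as soon as the Laplace transform of the entries
is dominated by the Gaussian one. They tilt the law of the matrix by a spherical
integral, and locate the largest eigenvalue of the tilted matrix with an
isotropic local law. Augeri, Guionnet and Husson \cite{AGH} then showed that
this last step can be replaced by a second use of the upper bound. The
combination of \cite{GH} and \cite{AGH} is the shortest earlier proof that we
know. It still requires the asymptotics of spherical integrals \cite{GM}, their
continuity in the matrix \cite{Ma}, and the exponential tightness of the norm
under both the original and the tilted laws. Spherical integrals are also the
main tool of the later extensions, such as \cite{CDG,HM,GHR}. A different route
to upper bounds, by Gaussian comparison, is taken in \cite{Sto} for Gaussian
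entries.

In this article we work instead with the proportion $V(s)$ of unit vectors $e$
such that $\langle e,He\rangle\ge s$, where $H$ is the random matrix. This has
two advantages. First, $V(s)$ is bounded above and below by volumes of
ellipsoids, through two inclusions that hold for every symmetric matrix, whatever
its norm. These replace \cite{GM,Ma}. Second, $V(s)\le1$, so that an event of
small probability can simply be discarded, with no estimate under a tilted law.
Exponential tightness comes out of the upper bound. Apart from textbook facts,
the only results that we quote are the theorems of Wigner, Marchenko--Pastur and
G\"artner--Ellis, and Talagrand's concentration inequality.

Several ideas are borrowed. Averaging over a uniform direction, and the Laplace
transform computation of Section \ref{sec:wig}, are due to \cite{GH}; indeed
$V$ is the tail of the distribution whose Laplace transform is the spherical
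integral. The deduction of the lower bound from the upper bound adapts the
argument of \cite{AGH}. Level sets of a quadratic form on the sphere were
compared with ellipsoids, for another purpose and following Gromov, in
\cite{MGE}. The appendix is the concentration argument of \cite{GZ} with a
truncation, as in \cite{HM,CDG}.

\subsection{Statement of the results}

Let $\K=\R$ if $\beta=1$ and $\K=\C$ if $\beta=2$. A $\K$-valued random
variable $a$ is called \emph{sharp sub-Gaussian} if
\begin{equation}\label{ssg}
\E|a|^2=1\qquad\text{and}\qquad
\E\, e^{\Re(\bar t a)}\le e^{|t|^2/(2\beta)}\quad\text{for all }t\in\K .
\end{equation}
The Rademacher law and the uniform law on $[-\sqrt3,\sqrt3]$ are examples. In
what follows the laws of the entries may depend on their position and on the
dimension.

\begin{assum}\label{A}
The variables $(a_{ij})_{1\le i\le j\le N}$ are independent. For $i<j$, $a_{ij}$
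is sharp sub-Gaussian. The $a_{ii}$ are real and satisfy
$\E\, e^{ta_{ii}}\le e^{t^2/\beta}$ for all $t\in\R$.
\end{assum}

Let $X_N$ be the self-adjoint matrix with entries $a_{ij}/\sqrt N$ for $i\le j$.

\begin{theo}\label{thm:wig}
Under Assumption \ref{A}, $\lambda_{\max}(X_N)$ satisfies a large deviation
principle with speed $N$ and good rate function equal to $+\infty$ for $x<2$
and to
\[
\frac\beta2\int_2^x\sqrt{y^2-4}\,dy\qquad\text{for }x\ge2 .
\]
So does $-\lambda_{\min}(X_N)$.
\end{theo}

The last assertion follows from the first one applied to $-X_N$. Next, let $Z$
be an $L\times M$ matrix with independent sharp sub-Gaussian entries $a_{ij}$.
Put $W=L^{-1}ZZ^*$ and $N=L+M$.

\begin{theo}\label{thm:wish}
Suppose that $M/L\to\alpha\in[1,\infty)$, and let $a_\alpha=(1-\sqrt\alpha)^2$,
$b_\alpha=(1+\sqrt\alpha)^2$. Then $\lambda_{\max}(W)$ satisfies a large
deviation principle with speed $N$ and good rate function equal to $+\infty$ for
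$x<b_\alpha$ and to
\[
J(x)=\frac{\beta}{2(1+\alpha)}\int_{b_\alpha}^x
\frac{\sqrt{(y-a_\alpha)(y-b_\alpha)}}{y}\,dy\qquad\text{for }x\ge b_\alpha .
\]
\end{theo}

\begin{rem}
These statements contain those of \cite{GH}. We do not assume compact support or
a log-Sobolev inequality (this was already removed in \cite{HM,CDG}), nor any
further regularity of the Laplace transforms, nor a rate of convergence for
$M/L$. By contraction, the largest eigenvalue $(L\lambda_{\max}(W)/N)^{1/2}$ of
$N^{-1/2}\left(\begin{smallmatrix}0&Z\\Z^*&0\end{smallmatrix}\right)$ has rate
function $J((1+\alpha)x^2)$ on $[0,\infty)$, which is the formula of \cite{GH}
for this block matrix. The 2018 arXiv version of \cite{GH} prints $4(1+\alpha)$
instead of $2(1+\alpha)$ in $J$; this is a misprint, as its formula for the
block matrix shows.
\end{rem}

\subsection{Scheme of the proof}

We treat the two models together, with the following notation, where $\sigma$
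is the semicircle law and $\pi_\alpha$ the Marchenko--Pastur law on
$[a_\alpha,b_\alpha]$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c|c|c}
H&n&\mu&b&m&R(s)&\Delta(y)\\ \hline
X_N&N&\sigma&2&0&s^2/2&\sqrt{y^2-4}\\
W&L&\pi_\alpha&b_\alpha&\alpha&s-\alpha-\alpha\ln(s/\alpha)&
y^{-1}\sqrt{(y-a_\alpha)(y-b_\alpha)}
\end{array}
\]
Let $d=\beta n$. We regard $H$ as a real symmetric operator on $\K^n=\R^d$, with
eigenvalues $\lambda=\lambda_1\ge\dots\ge\lambda_d$ and empirical measure
$\hat\mu=\frac1d\sum_i\delta_{\lambda_i}$. When $\beta=2$ this doubles every
multiplicity, which changes neither $\lambda$ nor $\hat\mu$. Both theorems say
that $\lambda$ satisfies a large deviation principle with speed $d/2$ and rate
function
\[
I(x)=\int_b^x\Delta(y)\,dy\quad(x\ge b),\qquad I(x)=+\infty\quad(x<b).
\]
On $[b,\infty)$ the function $I$ is continuous and increases to infinity, so it
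is a good rate function. Throughout, $o(1)$ is a deterministic quantity that
vanishes as $n\to\infty$, the other parameters being fixed. An event holds
\emph{with overwhelming probability} if its complement has probability
$o(e^{-Cn})$ for every $C$.

Let $\nu$ be the uniform probability measure on the sphere $\mathbb S^{d-1}$,
and
\[
V(s)=\nu\{e:\ \langle e,He\rangle\ge s\}\in[0,1].
\]
Integrating first over the matrix, we shall obtain in Section \ref{sec:mean}:

\begin{prop}\label{prop:mean}
For every $s>m$, $\ \E V(s)=\exp\{-\frac d2(R(s)+o(1))\}$.
\end{prop}

For a fixed matrix, $V(s)$ is estimated by the following lemma, proved in
Section \ref{sec:ell}.

\begin{lemma}\label{lem:ell}
Let $H$ be any symmetric operator on $\R^d$, $d\ge2$, and let $s<x$.
\begin{enumerate}
\item[(a)] If $\lambda_1<x$, then
\[
V(s)\le\prod_{i=1}^d\Big(\frac{x-s}{x-\lambda_i}\Big)^{1/2}.
\]
\item[(b)] If $\lambda_1\ge x$, and $c_2,\dots,c_d$ are positive numbers with
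$c_i\ge x-\lambda_i$, then
\[
V(s)\ge\frac1d\Big(1-\frac{x-s}{d}\sum_{i=2}^d\frac1{c_i}\Big)
\prod_{i=2}^d\Big(\frac{x-s}{c_i}\Big)^{1/2}.
\]
\end{enumerate}
\end{lemma}

These sums and products are linear statistics of the spectrum, which do not
deviate at speed $n$. Call $f:\R\to\R$ a \emph{test function} if it is
Lipschitz, constant near $+\infty$, and $f'$ has bounded variation on $\R$. The
next lemma is standard; we prove it in the appendix.

\begin{lemma}\label{lem:conc}
For every test function $f$, $\int f\,d\hat\mu=\int f\,d\mu+o(1)$ with
overwhelming probability.
\end{lemma}

We are thus led to set, for $x\ge b$ and $m<s<x$,
\[
G(x)=\int\frac{d\mu(t)}{x-t},\qquad U(x)=\int\ln(x-t)\,d\mu(t),\qquad
\Phi(x,s)=R(s)+\ln(x-s)-U(x).
\]
The function $\Phi$ is continuous. Section \ref{sec:rate} relates it to $I$ by
solving a quadratic equation:

\begin{lemma}\label{lem:rate}
For every $x>b$ there is a level $s_x\in(m,x)$ such that
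\begin{enumerate}
\item[(a)] $\Phi(x,s_x)=I(x)$ and $(x-s_x)G(x)<1$;
\item[(b)] $\Phi(y,s_x)<I(y)$ for all $y\ne x$ with $y\ge b$ and $y>s_x$.
\end{enumerate}
\end{lemma}

The large deviation upper bound follows at once. For $y<b$, the test function
$f(t)=(t\wedge b-y)_+$ has $\int f\,d\mu>0$, whereas $\int f\,d\hat\mu=0$ if
$\lambda\le y$. Hence
\begin{equation}\label{left}
\lim_{n\to\infty}\frac2d\ln\Pp(\lambda\le y)=-\infty\qquad(y<b).
\end{equation}
For $x>b$, take $s=s_x$ and $c_i=x-(\lambda_i\wedge b)\ge x-b$. By Lemma
\ref{lem:conc}, with overwhelming probability,
\[
\frac1d\sum_{i=1}^d\frac1{c_i}=G(x)+o(1),\qquad
\frac1d\sum_{i=1}^d\ln c_i=U(x)+o(1).
\]
If in addition $\lambda\ge x$, then $c_1=x-b$ is a constant. Since
$(x-s)G(x)<1$, Lemma \ref{lem:ell}(b) then gives
\[
V(s)\ge\exp\Big\{\frac d2\big(\ln(x-s)-U(x)-o(1)\big)\Big\}.
\]
By Markov's inequality and Proposition \ref{prop:mean},
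\begin{equation}\label{right}
\limsup_{n\to\infty}\frac2d\ln\Pp(\lambda\ge x)\le-\Phi(x,s_x)=-I(x).
\end{equation}
The bound $-I(x)$ is trivially valid at $x=b$ too. As $I$ increases on
$[b,\infty)$, \eqref{left} and \eqref{right} give the upper bound for all closed
sets.

The lower bound is proved in Section \ref{sec:lower}. There we use Lemma
\ref{lem:ell}(a) and \eqref{right} to see that only matrices with $\lambda$
close to $x$ contribute to $\E V(s_x)$.

\section{Comparison with an ellipsoid}\label{sec:ell}

We prove Lemma \ref{lem:ell}, working in an orthonormal basis of eigenvectors of
$H$. Let $B_k$ be the unit ball of $\R^k$ and $\omega_k$ its volume.

(a) The cone $\{re:\ 0\le r\le1,\ |e|=1,\ \langle e,He\rangle\ge s\}$ has volume
$\omega_dV(s)$. Its points $v=re$ satisfy
\[
\sum_{i=1}^d(x-\lambda_i)v_i^2=r^2\big(x-\langle e,He\rangle\big)\le x-s .
\]
So it lies in an ellipsoid of volume
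$\omega_d\prod_i\big((x-s)/(x-\lambda_i)\big)^{1/2}$.

(b) Write a unit vector as $e=(e_1,w)$, with $w=(w_2,\dots,w_d)\in B_{d-1}$. Then
\[
\langle e,He\rangle\ge xe_1^2+\sum_{i\ge2}(x-c_i)w_i^2=x-\sum_{i\ge2}c_iw_i^2 .
\]
Hence $\langle e,He\rangle\ge s$ whenever $w$ lies in the ellipsoid
$\mathcal E=\{w\in\R^{d-1}:\sum_ic_iw_i^2\le x-s\}$. Each hemisphere projects
onto $B_{d-1}$, projection does not increase area, and the sphere has area
$d\omega_d\le2d\omega_{d-1}$. Therefore
\[
V(s)\ge\frac{\vol(\mathcal E\cap B_{d-1})}{d\,\omega_{d-1}}
=\frac1d\cdot\frac{\vol(\mathcal E\cap B_{d-1})}{\vol(\mathcal E)}
\prod_{i\ge2}\Big(\frac{x-s}{c_i}\Big)^{1/2}.
\]
The mean of $w_i^2$ over $\mathcal E$ is $(x-s)/((d+1)c_i)$. By Markov's
inequality for $|w|^2$, the proportion of $\mathcal E$ outside $B_{d-1}$ is at
most $\frac{x-s}{d}\sum_{i\ge2}c_i^{-1}$. \qed

\section{Proof of Proposition \ref{prop:mean}}\label{sec:mean}

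Expanding \eqref{ssg} at $t=0$ shows that a sharp sub-Gaussian variable is
centered, and that its covariance as a vector of $\R^\beta$ is at most
$\beta^{-1}\mathrm{Id}$. The trace being $1$, equality holds. The diagonal
entries of $X_N$ are centered too. By Chernoff's bound, there are universal
constants $c_0,C_0>0$ such that every entry satisfies
\begin{equation}\label{psi2}
\E\, e^{2c_0|a_{ij}|^2}\le C_0 .
\end{equation}

Call a unit vector $e\in\K^n$ \emph{flat} if $\max_i|e_i|\le n^{-1/3}$. Since
$\int|e_1|^8d\nu=O(n^{-4})$, a union bound shows that the flat vectors have
$\nu$-measure $1-O(n^{-1/3})$. Put
\[
\Lambda_n(\theta,e)=\frac2d\ln\E\exp\Big\{\frac d2\,\theta\langle e,He\rangle\Big\}.
\]
Let $\Lambda(\theta)=\theta^2/2$ in the Wigner case. In the Wishart case, let
$\Lambda(\theta)=-\alpha\ln(1-\theta)$ for $\theta<1$ and
$\Lambda(\theta)=+\infty$ otherwise. For $s>m$ we have
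$R(s)=\sup_\theta\{\theta s-\Lambda(\theta)\}$, the supremum being attained at
$\theta=R'(s)>0$. We check below that
\begin{align}
\sup_e\Lambda_n(\theta,e)&\le\Lambda(\theta)+o(1)
&&\text{for }\theta\ge0,\label{all}\\
\Lambda_n(\theta,e^{(n)})&\longrightarrow\Lambda(\theta)
&&\text{for }\theta\in\R\text{ and any sequence of flat vectors }e^{(n)}.
\label{flat}
\end{align}

By \eqref{all} and Chernoff's bound,
$\Pp(\langle e,He\rangle\ge s)\le\exp\{-\frac d2(R(s)-o(1))\}$ uniformly in $e$.
For the converse we use the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}.
It states that real variables $Y_n$ satisfy a large deviation principle with
speed $r_n\to\infty$ and rate function the Legendre transform of $\Lambda$,
provided that $r_n^{-1}\ln\E e^{r_n\theta Y_n}\to\Lambda(\theta)$ for all
$\theta$, where $\Lambda$ is finite near $0$, lower semicontinuous and
essentially smooth. Both our functions $\Lambda$ have these properties. So
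\eqref{flat} and the continuity of $R$ give
$\Pp(\langle e,He\rangle\ge s)\ge\exp\{-\frac d2(R(s)+o(1))\}$ along every
sequence of flat vectors, hence uniformly over flat vectors. The proposition
follows, since by Fubini's theorem
\[
\E V(s)=\int\Pp(\langle e,He\rangle\ge s)\,d\nu(e).
\]

\subsection{Wigner matrices}\label{sec:wig}

With $t_{ii}=\frac\beta2\theta\sqrt n\,|e_i|^2$ and
$t_{ij}=\beta\theta\sqrt n\,e_i\bar e_j$ for $i<j$, we have
\[
\frac d2\,\theta\langle e,He\rangle=\sum_{i\le j}\Re(\bar t_{ij}a_{ij}),
\qquad
\sum_i\frac{t_{ii}^2}{\beta}+\sum_{i<j}\frac{|t_{ij}|^2}{2\beta}
=\frac d2\cdot\frac{\theta^2}{2}.
\]
Independence and Assumption \ref{A} give $\Lambda_n(\theta,e)\le\theta^2/2$ for
all $\theta$ and $e$, hence \eqref{all}. If $e$ is flat, then
$t_{ij}=O(n^{-1/6})$. By \eqref{psi2} and Taylor's formula,
$\ln\E e^{\Re(\bar t_{ij}a_{ij})}=(1+O(n^{-1/6}))|t_{ij}|^2/(2\beta)$ uniformly
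in $i<j$. The diagonal terms are nonnegative by Jensen's inequality. Thus
\[
\Lambda_n(\theta,e)\ge(1-O(n^{-1/6}))\,\frac{\theta^2}2\Big(1-\sum_i|e_i|^4\Big),
\]
and \eqref{flat} follows from $\sum_i|e_i|^4\le n^{-2/3}$.

\subsection{Wishart matrices}

Here $\frac d2\theta\langle e,He\rangle=\frac{\beta\theta}2\sum_{j=1}^M|\xi_j|^2$,
where the variables $\xi_j=\sum_i\bar e_ia_{ij}$ are independent and again
satisfy \eqref{ssg}. Let $\gamma$ be an independent standard Gaussian vector of
$\R^\beta=\K$. For $0\le\theta<1$,
\begin{equation}\label{hs}
\E\, e^{\beta\theta|\xi_j|^2/2}=\E\, e^{\sqrt{\beta\theta}\,\Re(\bar\gamma\xi_j)}
\le\E\, e^{\theta|\gamma|^2/2}=(1-\theta)^{-\beta/2},
\end{equation}
which gives \eqref{all}. Along flat vectors, and for any choice of $j=j(n)$,
Lyapunov's central limit theorem shows that $\xi_j$ converges in law to
$\gamma/\sqrt\beta$. For $\theta<1$ the variables $e^{\beta\theta|\xi_j|^2/2}$
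are uniformly integrable, by \eqref{hs} at a larger value of $\theta$. Their
means therefore converge to $(1-\theta)^{-\beta/2}$, uniformly in $j$. This
proves \eqref{flat} for $\theta<1$. The case $\theta\ge1$ follows by
monotonicity in $\theta$. \qed

\section{Identification of the rate function}\label{sec:rate}

We prove Lemma \ref{lem:rate}. Fix $x\ge b$. With $r=s-m$, the equation
$(x-s)R'(s)=1$ reads $r+1/r=x$ for Wigner matrices and $r+\alpha/r=x-1-\alpha$
for Wishart matrices. It has two roots $s_-(x)\le s_+(x)$ in $(m,x)$, which
coincide only at $x=b$. As $x$ grows to infinity, $s_+$ increases strictly and
$s_-$ decreases to $m$. The derivative
\[
\partial_s\Phi(x,s)=R'(s)-\frac1{x-s}
\]
is positive between the roots and negative after $s_+$. Hence
\begin{equation}\label{max}
s_+(x)\text{ is the unique maximizer of }\Phi(x,\cdot)\text{ on }[s_-(x),x).
\end{equation}
Solving the equation, we find in the two cases
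\[
R'(s_\pm)=\frac{x\pm\sqrt{x^2-4}}2,\qquad
R'(s_\pm)=\frac{x+1-\alpha\pm\sqrt{(x-a_\alpha)(x-b_\alpha)}}{2x}.
\]
With the minus sign, these are the classical expressions for the Stieltjes
transforms of $\sigma$ and $\pi_\alpha$ \cite[Chapters 2 and 3]{BS}. So
$R'(s_-)=G(x)$ and $R'(s_+)=G(x)+\Delta(x)$. Since $s_\pm$ are critical points,
for $x>b$ we get
\[
\frac{d}{dx}\Phi(x,s_\pm(x))=\frac1{x-s_\pm}-G(x)=R'(s_\pm)-G(x),
\]
which is $0$ for $s_-$ and $\Delta(x)$ for $s_+$. Thus $\Phi(x,s_-(x))$ is
constant. It tends to $R(m)=0$ as $x\to\infty$, so it vanishes identically. As
$s_+(b)=s_-(b)$, it follows that $\Phi(x,s_+(x))=I(x)$ for all $x\ge b$.

Now let $x>b$ and $s_x=s_+(x)$. Then $(x-s_x)G(x)=G(x)/(G(x)+\Delta(x))<1$,
which completes (a). For $y$ as in (b), we have $s_-(y)\le s_+(b)<s_x<y$ and
$s_x\ne s_+(y)$, so (b) follows from \eqref{max}. \qed

\section{Large deviation lower bound}\label{sec:lower}

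Since $I$ is continuous on $[b,\infty)$, it suffices to prove that for every
$x>b$,
\begin{equation}\label{goal}
\lim_{\delta\downarrow0}\liminf_{n\to\infty}\frac2d\ln\Pp(|\lambda-x|<\delta)
\ge-I(x).
\end{equation}
Fix $x>b$ and $s=s_x$. Let $y\ge b\vee s$, $\delta>0$ and $z=y+2\delta$. Apply
Lemma \ref{lem:ell}(a) at the point $z$, and Lemma \ref{lem:conc} to the test
function $\ln\big(z-(t\wedge(y+\delta))\big)$. We find that with overwhelming
probability, $\lambda<y+\delta$ implies
$V(s)\le\exp\{\frac d2(\ln(z-s)-U(z)+o(1))\}$. As $V(s)\le1$ on the exceptional
event, for every $C$ we have
\begin{equation}\label{loc}
\E\big[V(s)\one_{|\lambda-y|<\delta}\big]\le
e^{\frac d2(\Phi(y+2\delta,s)-R(s)+o(1))}\,\Pp(|\lambda-y|<\delta)+o(e^{-Cn}).
\end{equation}

Call a Borel set $A\subset\R$ \emph{negligible} if
\[
\limsup_{n\to\infty}\frac2d\ln\E\big[V(s)\one_{\lambda\in A}\big]<-R(s).
\]
The following sets are negligible.
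\begin{itemize}
\item The half-line $(-\infty,y]$ for $y<b\vee s$. Indeed, if $y<b$ we use
\eqref{left} and $V(s)\le1$, and if $y<s$ then $V(s)=0$ on $\{\lambda\le y\}$.
\item The half-line $[K,\infty)$ for $K$ large, by \eqref{right} and $V(s)\le1$.
\item The interval $(y-\delta,y+\delta)$ for $y\ge b\vee s$, $y\ne x$, and
$\delta$ small depending on $y$. Indeed, by \eqref{loc} and \eqref{right} the
limit superior is at most
\[
-R(s)+\Phi(y+2\delta,s)-I\big((y-\delta)\vee b\big).
\]
As $\delta\downarrow0$, this tends to $-\infty$ if $y=s$. Otherwise it tends to
$-R(s)+\Phi(y,s)-I(y)$, which is less than $-R(s)$ by Lemma \ref{lem:rate}(b).
\end{itemize}
By compactness, for every $\delta>0$ the set $\{y:|y-x|\ge\delta\}$ is covered
by finitely many of these sets, so it is negligible. Proposition
\ref{prop:mean} then gives
\[
\E\big[V(s)\one_{|\lambda-x|<\delta}\big]=\exp\Big\{-\frac d2(R(s)+o(1))\Big\}.
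\]
Comparing with \eqref{loc} at $y=x$, we obtain
\[
\liminf_{n\to\infty}\frac2d\ln\Pp(|\lambda-x|<\delta)\ge-\Phi(x+2\delta,s_x).
\]
The right side tends to $-I(x)$ as $\delta\downarrow0$. This proves
\eqref{goal}, and with it Theorems \ref{thm:wig} and \ref{thm:wish}. \qed

\section{Appendix: Proof of Lemma \ref{lem:conc}}

We use two classical results.
\begin{itemize}
\item \emph{The theorems of Wigner and Marchenko--Pastur}
\cite[Theorems 2.9 and 3.10]{BS}. If the independent entries are centered, with
variance one and uniformly bounded fourth moments, then $\hat\mu\to\mu$ weakly
in probability. By the Hoffman--Wielandt inequality, the diagonal variances of
a Wigner matrix need only be bounded.
\item \emph{Talagrand's inequality} \cite{Tal}, \cite[Theorem 2.1.13]{Tao}. A
convex $1$-Lipschitz function of independent real or complex variables of
modulus at most $K$ differs from its median by more than $t$ with probability at
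most $Ce^{-ct^2/K^2}$, where $C,c>0$ are universal.
\end{itemize}
Write $F(a)=\int f\,d\hat\mu$, where $a$ is the vector of the $O(n^2)$
independent entries. Since $f$ grows at most linearly and
$\E\int t^2d\hat\mu(t)$ is bounded, $F(a)\to\int f\,d\mu$ in probability.

Up to a deterministic additive constant, $F(a)=\frac1n\Tr g(Y)$. Here $Y=X_N$
and $g=f$ in the Wigner case, while
$Y=n^{-1/2}\left(\begin{smallmatrix}0&Z\\Z^*&0\end{smallmatrix}\right)$ and
$g(t)=f(t^2)/2$ in the Wishart case. In both cases $Y$ is real-linear in $a$, and
$g'$ has bounded variation, so that $g$ is a difference of two convex Lipschitz
functions. By Klein's lemma and the Hoffman--Wielandt inequality
\cite[Lemmas 4.4.12 and 2.1.19]{AGZ}, $F$ is then a difference of two convex
functions of $a$, each $O(1/n)$-Lipschitz for the Euclidean norm.

Let $a'_{ij}=a_{ij}\one_{|a_{ij}|\le n^{1/4}}$. Talagrand's inequality, applied
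to these two functions, gives deterministic numbers $\kappa_n$ such that
\[
\Pp\big(|F(a')-\kappa_n|>n^{-1/8}\big)\le C'e^{-c'n^{5/4}}.
\]
By \eqref{psi2}, $\E e^{c_0|a_{ij}-a'_{ij}|^2}\le1+C_0e^{-c_0\sqrt n}$. Hence
$\E e^{c_0|a-a'|^2}\le2$ for large $n$, and
\[
\Pp\big(|a-a'|>n^{7/8}\big)\le2e^{-c_0n^{7/4}}.
\]
Therefore $F(a)=\kappa_n+O(n^{-1/8})$ with overwhelming probability. The
convergence in probability forces $\kappa_n\to\int f\,d\mu$. \qed

\end{document}
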